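\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mantle}{Mantle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ldist}{ldist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\B}{\mathcal{B}}
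\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}
\title[Lagrangian algebras of large distance]{Lagrangian algebras of large distance and nilpotent braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance of an \'etale algebra in a Deligne product is the least number of factors occupied by a non-trivial simple summand. For pointed categories it is the minimal distance of a code. We prove a dichotomy for an arbitrary non-degenerate braided fusion category $\B$. If $\B$ is nilpotent, then for some $\varepsilon>0$ and infinitely many $n$ the category $\B^{\bt n}$ contains a Lagrangian algebra of distance at least $n^\varepsilon$. Otherwise, every Lagrangian algebra in every power of $\B$ has distance at most $2$. We also show that localization at an \'etale algebra of distance at least $3$ is a sequence of de-equivariantizations by groups of prime order. As applications, we characterize weakly group-theoretical categories in terms of their mantles and determine which positive rational vertex operator algebras have tensor powers with holomorphic extensions of arbitrarily large gap.
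\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\B$ be a non-degenerate braided fusion category. Each connected \'etale algebra $A\in\B$ determines a localization $\B_A^{\loc}$, and $A$ is called Lagrangian if this localization is trivial \cite{DMNO}. If $A$ is the regular algebra of a Tannakian subcategory, then $\B$ is a gauging of $\B_A^{\loc}$. Green and Nikshych \cite{GrN} singled out a canonical localization of this kind, the mantle of $\B$, and used it to construct a complete invariant. They note in \cite[Remark 7.8(b)]{GrN} that localizations at general \'etale algebras lie outside the reach of gauging.

Deligne products are a main source of such algebras. For two factors, they were described by Davydov, Nikshych, and Ostrik \cite{DNO} in terms of \'etale algebras in the factors. For many factors, the subject contains coding theory. If $\B$ is pointed, then Lagrangian algebras in $\B^{\bt n}$ are self-dual isotropic codes of length $n$, and a basic fact is that there are such codes of arbitrarily large minimal distance \cite{NRS}. Algebras in powers of an Ising category are governed by the pairs of binary codes that appear in the theory of framed vertex operator algebras \cite{DGH,LY}. The notion of minimal distance makes sense for any $\B$. In this paper we determine exactly for which $\B$ it can be large. The answer is the class of nilpotent categories, which by \cite{GrN} contains the mantles of all weakly group-theoretical categories.

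Section~\ref{sect prelim} recalls the facts we need about nilpotent categories and \'etale algebras.

In Section~\ref{sect products} we attach two numbers to a connected \'etale algebra $A$ in $\B_1\bt\cdots\bt\B_n$. Its \emph{distance} $\dist(A)$ is the least number of factors occupied by a non-trivial simple summand of $A$. Its \emph{logical distance} $\ldist(A)$ is the analogous number for non-trivial simple local $A$-modules. We prove that if $\dist(A)\geq 3$, then $A$ lies in a nilpotent subcategory whose class $c$ satisfies the sharp inequality
\[
c\leq \frac{n-2}{\dist(A)-2}
\]
(Theorem~\ref{thm nilpotent support}). No assumption is made on the braided fusion categories $\B_i$. It follows that a non-degenerate product is recovered from its localization at $A$ by successive gaugings (Corollary~\ref{cor gauging}). Thus, failure of reconstruction by gauging forces $A$ to have a non-trivial summand in one or two of the factors. Similarly, if $\ldist(A)\geq 2$, then the localization itself is nilpotent (Theorem~\ref{thm logical}).

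The converse requires a construction. In Section~\ref{sect groups}, given a finite $p$-group $G$ and a class $\omega\in H^3(G,\bC^\times)$, we find subgroups of $G^n$ that have large distance and large dual distance, and on which the product of the $n$ copies of $\omega$ is trivial.

Section~\ref{sect main} contains the main result, Theorem~\ref{thm main}. \emph{If $\B$ is nilpotent, then there is a constant $K$ such that, for every $\delta\geq 2$, some power $\B^{\bt n}$ with $n\leq\delta^K$ contains a Lagrangian algebra of distance at least $\delta$. If $\B$ is not nilpotent, then no power of $\B$ contains a Lagrangian algebra of distance at least $3$.} The second alternative already occurs for the double of $S_3$. We deduce that $\B$ is weakly group-theoretical if and only if some power of its mantle contains a Lagrangian algebra of distance at least $3$ (Corollary~\ref{cor mantle}). Finally, for a positive strongly rational vertex operator algebra $V$, we decide when the holomorphic extensions of $V^{\ot n}$ can agree with $V^{\ot n}$ up to arbitrarily high conformal weight (Corollary~\ref{cor voa}).

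Several ideas are borrowed. The argument of Section~\ref{sect nilpotency} is a categorical form of the commutator argument for subdirect products of groups, see \cite{Ri,BHMS}. Its conclusion parallels the bounds on transversal gates of quantum codes in \cite{BK,PY}. The construction uses concatenation of codes, Olson's zero-sum theorem \cite{Ol}, and the slow growth of relatively free nilpotent groups, cf.\ \cite{Hi}.

Our results fall short of the main problem left open in \cite{GrN}, which is to describe anisotropic categories: they do not classify \'etale algebras within a single factor. Also, we obtain distance growing as a power of $n$, and we do not know whether linear growth is always possible (Remark~\ref{rem linear}).

\section{Preliminaries}
\label{sect prelim}

We work over $\bC$. General references for fusion categories and braided fusion categories are \cite{ENO1,DGNO2}. The centralizer of a subcategory $\E$ is denoted $\E'$, and $\B^{\rev}$ denotes $\B$ with the reverse braiding.

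\subsection{Nilpotent fusion categories}
\label{sect prelim nil}

For a fusion category $\C$, let $\C_{\ad}$ be the fusion subcategory generated by the objects $X\ot X^*$ with $X$ simple. Set $\C^{(0)}=\C$ and $\C^{(j+1)}=(\C^{(j)})_{\ad}$. The category $\C$ is \emph{nilpotent of class at most $c$} if $\C^{(c)}=\Vect$ \cite{GeN}. This property is inherited by fusion subcategories, Deligne products, and images under surjective tensor functors. The category $\Rep(G)$ is nilpotent of class $c$ if and only if the group $G$ is.

Suppose that $\B$ is non-degenerate and $\FPdim(\B)\in\bZ$. Then $\B$ has a canonical spherical structure with positive dimensions, so it is a modular category. For each simple $X$, the number $\FPdim(X)^2$ is an integer dividing $\FPdim(\B)$ \cite[Propositions 3.3, 8.23, 8.24, 8.27]{ENO1}. The square classes of these integers define a faithful grading of $\B$ by an elementary Abelian $2$-group \cite[Theorem 3.10]{GeN}. If $\B$ is integral, its multiplicative central charge $\xi(\B)$ satisfies $\xi(\B)^8=1$ \cite[Section 6]{DLN}.

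The following results are due to Drinfeld, Gelaki, Nikshych, and Ostrik \cite[Theorems 1.1 and 6.6]{DGNO1}.

\begin{theorem}
\label{thm DGNO}
\begin{enumerate}
\item[(i)] A nilpotent braided fusion category is a Deligne product of braided fusion categories of prime power Frobenius-Perron dimension.
\item[(ii)] Let $\B$ be an integral non-degenerate braided fusion category such that $\FPdim(\B)$ is an even power of a prime $p$ and $\xi(\B)=1$. Then $\B\cong\Z(\Vect_G^\omega)$ for a $p$-group $G$ and some $\omega\in H^3(G,\bC^\times)$.
\end{enumerate}
\end{theorem}

\subsection{\'Etale algebras and localization}
\label{sect prelim etale}

Let $A$ be a connected \'etale algebra in a braided fusion category $\B$. The category $\B_A$ of $A$-modules is a fusion category. The free module functor $F:\B\to\B_A$ is a surjective central tensor functor, and
\begin{equation}
\label{eq adjunction}
\Hom_{\B_A}(F(X),M)\cong\Hom_\B(X,M),\qquad
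\Hom_{\B_A}(F(X),F(Y))\cong\Hom_\B(Y^*\ot X,A).
\end{equation}
The local modules form a braided fusion category $\B_A^{\loc}\subset\B_A$. If $\B$ is non-degenerate, then so is $\B_A^{\loc}$, and its Frobenius-Perron dimension is $\FPdim(\B)/\FPdim(A)^2$. In this case $A$ is \emph{Lagrangian} if $\B_A^{\loc}=\Vect$. See \cite[Sections 3 and 4]{DMNO} for these facts.

Connected \'etale algebras in $\B_A^{\loc}$ are the same as connected \'etale algebras in $\B$ containing $A$, and the two resulting categories of local modules agree \cite{FFRS}, \cite[Lemma 3.1]{DNO}. For a fusion subcategory $\D\subset\B$, the sum $A\cap\D$ of the simple summands of $A$ lying in $\D$ is an \'etale subalgebra \cite[Corollary 3.3]{DNO}.

We will use the following special case of the description of algebras in a product of two categories.

\begin{lemma}
\label{lem two factors}
Let $\B_1,\B_2$ be non-degenerate and let $L\in\B_1\bt\B_2$ be a Lagrangian algebra with $L\cap\B_1=\be$. Then there are a connected \'etale algebra $A\in\B_2$ and a braided equivalence $\phi:\B_1^{\rev}\to(\B_2)_A^{\loc}$ such that
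\[
L\cong\bigoplus_X X^*\bt\phi(X)
\]
as an object, where $X$ runs over the simple objects of $\B_1$.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.6]{DNO}, there are connected \'etale algebras $A_i\in\B_i$ contained in $L$, fusion subcategories $\D_i\subset(\B_i)_{A_i}^{\loc}$, and a braided equivalence $\phi:\D_1^{\rev}\to\D_2$ such that $L$ is the sum of $X^*\bt\phi(X)$ over the simple objects of $\D_1$. The hypothesis gives $A_1=\be$. By \cite[Lemma 3.5]{DNO},
\[
\FPdim(L)^2=\FPdim(A_2)^2\FPdim(\D_1)\FPdim(\D_2)\leq\FPdim(\B_1)\FPdim(\B_2).
\]
Equality holds because $L$ is Lagrangian. Hence $\D_1=\B_1$ and $\D_2=(\B_2)_{A_2}^{\loc}$.
\end{proof}

\subsection{Lagrangian algebras in a twisted Drinfeld double}

Let $\Gamma$ be a finite group and let $\Omega\in H^3(\Gamma,\bC^\times)$. Every simple object of $\Z(\Vect_\Gamma^\Omega)$ is supported on a conjugacy class of $\Gamma$. The objects supported on $\{1\}$ form the subcategory $\Rep(\Gamma)$. Lagrangian algebras in $\Z(\Vect_\Gamma^\Omega)$ are described in \cite{DS}. We need only the following.

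\begin{lemma}
\label{lem LH}
Let $H\subset\Gamma$ be a subgroup such that $\Omega|_H$ is trivial. There is a Lagrangian algebra $L\in\Z(\Vect_\Gamma^\Omega)$ such that every simple summand $X$ of $L$ has these properties:
\begin{enumerate}
\item[(i)] the support of $X$ meets $H$;
\item[(ii)] if $X\in\Rep(\Gamma)$, then $X$ has a non-zero $H$-invariant vector.
\end{enumerate}
\end{lemma}
\begin{proof}
A trivialization of $\Omega|_H$ gives an indecomposable $\Vect_\Gamma^\Omega$-module category $\M$ whose simple objects form the $\Gamma$-set $\Gamma/H$ \cite{Os}. Let $L$ be the corresponding Lagrangian algebra \cite[Proposition 4.8]{DMNO}. By construction, $\Hom(X,L)$ is the space of morphisms of module functors from $X\ot-$ to $\id_\M$.

If this space is non-zero, then $\Hom(X\ot M,M)\neq0$ for some simple $M\in\M$. So the support of $X$ meets the stabilizer of $M$, which is conjugate to $H$. This proves (i). If $X\in\Rep(\Gamma)$, then such a morphism of module functors is a $\Gamma$-equivariant map $\Gamma/H\to X^*$. This proves (ii).
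\end{proof}

\section{\'Etale algebras in a Deligne product}
\label{sect products}

\subsection{Distance and logical distance}

Let $\B_1,\dots,\B_n$ be braided fusion categories and let $\B=\B_1\bt\cdots\bt\B_n$. The \emph{weight} of a simple object $X_1\bt\cdots\bt X_n$ is the number of indices $i$ with $X_i\not\cong\be$.

\begin{definition}
Let $A\in\B$ be a connected \'etale algebra.
\begin{enumerate}
\item[(1)] The \emph{distance} $\dist(A)$ is the least weight of a simple summand of $A$ other than $\be$.
\item[(2)] The \emph{logical distance} $\ldist(A)$ is the least weight of a simple object of $\B$ contained in a simple local $A$-module other than $A$.
\item[(3)] The \emph{$i$th support} $\cS_i(A)$ is the fusion subcategory of $\B_i$ generated by the $i$th factors of the simple summands of $A$.
\end{enumerate}
The minimum of the empty set is $\infty$.
\end{definition}

For pointed categories $\B_i$, the algebra $A$ corresponds to an isotropic subgroup $C$ of a product of pre-metric groups. Then $\dist(A)$ is the minimal Hamming weight on $C\setminus\{0\}$. The number $\ldist(A)$ is the minimal weight on $C^\perp\setminus C$, as in the definition of the distance of a stabilizer code.

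Algebras can be concatenated in the same way as codes.

\begin{lemma}
\label{lem concatenation}
Let $\C$ be a braided fusion category, let $A\in\C^{\bt m}$ be a connected \'etale algebra, and let $\D=(\C^{\bt m})_A^{\loc}$. Let $R\in\D^{\bt n}$ be a connected \'etale algebra, and let $\tilde R$ denote $R$ viewed as an algebra in $\C^{\bt mn}$ containing $A^{\bt n}$. Then $R$ and $\tilde R$ have equivalent categories of local modules, and
\[
\dist(\tilde R)\geq\min\{\dist(A),\dist(R)\},\qquad \ldist(\tilde R)\geq\ldist(R).
\]
\end{lemma}
\begin{proof}
The first assertion was recalled in Section~\ref{sect prelim etale}. By \eqref{eq adjunction}, a simple object of $\D$ other than $A$ does not contain the unit object of $\C^{\bt m}$. Therefore, a simple object of $\D^{\bt n}$ of weight $w$ decomposes in $\C^{\bt mn}$ into simple objects of weight at least $w$. This gives the inequality for $\ldist$. It also shows that the non-trivial summands of $R$ contribute only objects of weight at least $\dist(R)$ to $\tilde R$. The trivial summand contributes $A^{\bt n}$, whose non-trivial summands have weight at least $\dist(A)$.
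\end{proof}

\subsection{Nilpotency of supports and of localizations}
\label{sect nilpotency}

\begin{lemma}
\label{lem three}
Let $\D,\cP,\cQ$ be fusion subcategories of a fusion category such that $\D\cap\cQ=\Vect$. Let $X\in\D$ be a simple object contained in $P\ot Q$, where $P\in\cP$ and $Q\in\cQ$. Then $X\ot X^*\in\cP$.
\end{lemma}
\begin{proof}
We may take $P$ and $Q$ simple. Since $\D\cap\cQ=\Vect$,
\[
\dim\End(X\ot Q^*)=\dim\Hom(X^*\ot X,\,Q^*\ot Q)=1.
\]
So $X\ot Q^*$ is simple. It admits a non-zero morphism to $P$, hence is isomorphic to $P$. Therefore $P\ot P^*\cong X\ot Q^*\ot Q\ot X^*$ contains $X\ot X^*$.
\end{proof}

Fix a connected \'etale algebra $A$ in $\B=\B_1\bt\cdots\bt\B_n$. For $J\subset\{1,\dots,n\}$, let $\B_J\subset\B$ be the product of the factors indexed by $J$. Let $\C_J\subset\B_A$ be the fusion subcategory formed by the direct summands of the objects $F(Y)$, $Y\in\B_J$.

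\begin{proposition}
\label{prop partition}
Let $J=J_1\sqcup\dots\sqcup J_k$, and let $\D\subset\C_J$ be a fusion subcategory such that $\D\cap\C_{J_t}=\Vect$ for $t=1,\dots,k$. Then $\D$ is nilpotent of class at most $k-1$.
\end{proposition}
\begin{proof}
Set $\cP_t=\C_{J_1\cup\dots\cup J_t}$ and $\D_t=\D\cap\cP_t$, so that $\D_1=\Vect$ and $\D_k=\D$. Let $t\geq2$. Since $F$ is a tensor functor, every simple object of $\cP_t$ is contained in $P\ot Q$ for some $P\in\cP_{t-1}$ and $Q\in\C_{J_t}$. Lemma~\ref{lem three} gives $(\D_t)_{\ad}\subset\D_{t-1}$. Hence $\D^{(k-1)}=\Vect$.
\end{proof}

\begin{theorem}
\label{thm nilpotent support}
Let $A\neq\be$ be a connected \'etale algebra in $\B_1\bt\cdots\bt\B_n$ with $\delta=\dist(A)\geq3$. Then every support $\cS_i(A)$ is nilpotent of class at most $(n-2)/(\delta-2)$. In particular, $A$ lies in a nilpotent fusion subcategory whose class satisfies the same bound.
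\end{theorem}
\begin{proof}
Fix $i$ and let $J$ be the complement of $\{i\}$. Since $A\cap\B_i=\be$, formula \eqref{eq adjunction} shows that $F$ is fully faithful on $\B_i$. Let $\D\cong\cS_i(A)$ be the image of $\cS_i(A)$.

For simple objects $X\in\B_i$ and $Y\in\B_J$, the same formula shows that $F(X)$ is contained in $F(Y)$ if and only if $X\bt Y^*$ is contained in $A$. This has two consequences. First, the generators of $\D$ lie in $\C_J$, so $\D\subset\C_J$. Second, $\D\cap\C_I=\Vect$ for every $I\subset J$ with $|I|\leq\delta-2$, since otherwise $A$ would have a non-trivial summand of weight at most $\delta-1$.

Partition $J$ into $k=\lceil (n-1)/(\delta-2)\rceil$ sets of size at most $\delta-2$. By Proposition~\ref{prop partition}, the class of $\D$ is at most $k-1=\lfloor (n-2)/(\delta-2)\rfloor$. Finally, $A$ lies in $\cS_1(A)\bt\cdots\bt\cS_n(A)$.
\end{proof}

\begin{example}
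The bound is attained for every class $c\geq1$ and every distance $\delta\geq3$. Let $n=c(\delta-2)+2$, choose $n$ distinct points of a finite field $\bF$, and let $G$ be the group of upper unitriangular matrices of size $c+1$ over $\bF$. It has class $c$. Consider the unitriangular matrices over $\bF[x]$ whose $(a,b)$ entry has degree at most $(\delta-2)(b-a)$ for $a<b$. They form a group. Let $H\subset G^n$ be its image under evaluation at the chosen points, and let $A=\Fun(G^n/H)\in\Rep(G)^{\bt n}$.

By interpolation, $H$ projects onto any $\delta-1$ factors, so $\dist(A)\geq\delta$. A polynomial of degree at most $n-2$ vanishing at $n-1$ points is zero, so $H$ meets each factor trivially. Thus each factor acts faithfully on $G^n/H$, and $\cS_i(A)=\Rep(G)$. Theorem~\ref{thm nilpotent support} now forces $\dist(A)=\delta$, and the bound is an equality.
\end{example}

In the next result $A$ is allowed to have summands of small weight.

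\begin{theorem}
\label{thm logical}
Let $A$ be a connected \'etale algebra in $\B=\B_1\bt\cdots\bt\B_n$ such that $\B_A^{\loc}\neq\Vect$ and $\lambda=\ldist(A)\geq2$. Then $\B_A^{\loc}$ is nilpotent of class at most $(n-1)/(\lambda-1)$.
\end{theorem}
\begin{proof}
By \eqref{eq adjunction}, a simple $A$-module lies in $\C_I$ if and only if it contains a simple object of $\B_I$. Hence $\B_A^{\loc}\cap\C_I=\Vect$ when $|I|\leq\lambda-1$. Apply Proposition~\ref{prop partition} to a partition of $\{1,\dots,n\}$ into $\lceil n/(\lambda-1)\rceil$ such sets.
\end{proof}

\subsection{Reconstruction by gauging}

Localization at a Tannakian subcategory $\E$ means localization at its regular algebra. The result is the de-equivariantization $\E'\bt_\E\Vect$.

\begin{proposition}
\label{prop tower}
Let $A$ be a connected \'etale algebra in a braided fusion category $\B$. Suppose that $A$ lies in a nilpotent fusion subcategory $\N$. Then $\B_A^{\loc}$ is obtained from $\B$ by a sequence of localizations at Tannakian subcategories of prime dimension.
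\end{proposition}
\begin{proof}
Assume $A\neq\be$. Let $j$ be the largest integer such that $A$ has a simple summand $X\not\cong\be$ in $\N^{(j)}$. Since $X^*\ot X\in\N^{(j+1)}$, we have
\[
\dim\End(F(X))=\dim\Hom(X^*\ot X,A)=1.
\]
Thus $F(X)$ is simple. Since $\Hom(X,A)\neq0$, it is the unit object of $\B_A$. In particular, $\FPdim(X)=1$ and $X$ is invertible.

Replacing $X$ by a tensor power, we may assume that it has prime order $p$. Let $\E$ be the subcategory it generates. The central functor $F$ sends $\E$ to $\Vect$, so it restricts to a braided functor $\E\to\Vect$. Hence $\E\cong\Rep(\bZ/p\bZ)$. The connected \'etale algebra $R=A\cap\E$ has dimension $p$, so it is the regular algebra of $\E$.

Now $A$ is a connected \'etale algebra in $\B_R^{\loc}$ with the same local modules, and its Frobenius-Perron dimension has been divided by $p$. It lies in $\N_R^{\loc}$, which is nilpotent because it is a subcategory of the surjective image $\N_R$ of $\N$. The result follows by induction.
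\end{proof}

\begin{corollary}
\label{cor gauging}
Let $\B=\B_1\bt\cdots\bt\B_n$ be non-degenerate and let $A\in\B$ be a connected \'etale algebra with $\dist(A)\geq3$. Then $\B$ is obtained from $\B_A^{\loc}$ by a sequence of gaugings with respect to groups of prime order.
\end{corollary}
\begin{proof}
A non-degenerate category containing a Tannakian subcategory $\Rep(G)$ is a $G$-gauging of the corresponding localization \cite[Section 4.4]{DGNO2}. So the statement follows from Theorem~\ref{thm nilpotent support} and Proposition~\ref{prop tower}.
\end{proof}

\section{Subgroups of powers of a $p$-group}
\label{sect groups}

\subsection{Bounds on the third cohomology}

\begin{lemma}
\label{lem cohomology}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item[(i)] If $P$ has class at most $c$ and exponent dividing $e$, then the exponent of $H^3(P,\bC^\times)$ divides $e^{3c}$.
\item[(ii)] If $|P|\leq p^\ell$, then $H^3(P,\bC^\times)$ is generated by at most $\ell^3$ elements.
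\end{enumerate}
\end{lemma}
\begin{proof}
(i) It suffices to treat $H_3(P,\bZ)$. Let $Z$ be the center of $P$. By the K\"unneth formula, $H_j(Z,\bZ)$ is annihilated by $e$ for $j\geq1$. The Lyndon-Hochschild-Serre spectral sequence gives a filtration of $H_3(P,\bZ)$ whose quotients are subquotients of $H_{3-j}(P/Z,H_j(Z,\bZ))$, $0\leq j\leq3$. Three of these groups are annihilated by $e$, and the fourth is $H_3(P/Z,\bZ)$. Now use induction on $c$.

(ii) For a central subgroup $Z$ of order $p$, the spectral sequence gives
\[
\dim H^j(P,\bF_p)\leq\sum_{i=0}^j\dim H^i(P/Z,\bF_p).
\]
By induction, $\dim H^3(P,\bF_p)\leq\binom{\ell+2}{3}\leq\ell^3$. The Kummer sequence shows that $H^3(P,\bF_p)$ surjects onto the $p$-torsion subgroup of the finite Abelian $p$-group $H^3(P,\bC^\times)$.
\end{proof}

Olson \cite{Ol} proved that any family of $1+\sum_i(p^{a_i}-1)$ elements of $\bigoplus_i\bZ/p^{a_i}\bZ$ has a non-empty subfamily with zero sum. Extracting disjoint subfamilies of this kind for as long as possible, we obtain the following.

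\begin{lemma}
\label{lem olson}
Let $(x_t)_{t\in T}$ be a finite family of elements of an Abelian $p$-group of exponent at most $E$ generated by at most $\rho\geq1$ elements. There is a subset $U\subset T$ such that $|T\setminus U|<\rho E$ and $\sum_{t\in U}x_t=0$.
\end{lemma}

\subsection{The construction}

The \emph{weight} of an element of $G^n$ is the number of its non-trivial coordinates. Let $\pr_i:G^n\to G$ denote the projections.

\begin{proposition}
\label{prop subgroup}
Let $p$ be a prime, let $a,c\geq1$, and let $e=p^a$. There is a constant $K=K(p,a,c)$ with the following property. Let $G$ be a finite $p$-group of class at most $c$ and exponent dividing $e$, generated by $d\geq1$ elements. Let $\omega\in H^3(G,\bC^\times)$ and let $\delta\geq2$ be an integer. Then there are an integer $n$ with $1\leq n\leq K(d\delta)^{8c}$ and a subgroup $H\subset G^n$ such that
\begin{enumerate}
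\item[(a)] $H$ projects onto the product of any $\delta$ or fewer factors;
\item[(b)] every non-trivial element of $H$ has weight at least $\delta$;
\item[(c)] the class $\prod_{i=1}^n\pr_i^*\omega$ restricts trivially to $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first construct a small subgroup of a large power of $G$ satisfying (a). We then delete a few coordinates to achieve (b) and (c). Let $s\geq1$ be an integer, to be chosen at the end, and let $\bF$ be the field with $p^s$ elements. Set
\[
\ell=ac\,(d\delta s)^c,\qquad \Delta=\ell^3e^{3c}.
\]

\emph{Step 1.} For $t\in\bF$, view $v(t)=(1,t,\dots,t^{\delta-1})\in\bF^\delta$ as a vector in $\bF_p^{\delta s}$, and represent its coordinates by integers $v_j(t)$, $1\leq j\leq\delta s$. By the Vandermonde determinant, any $\delta$ or fewer of the vectors $v(t)$ are linearly independent over $\bF$, hence over $\bF_p$. Let $g_1,\dots,g_d$ generate $G$. For $T\subset\bF$, let $H_T\subset G^T$ be the subgroup generated by the $d\delta s$ elements
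\[
\bigl(g_i^{\,v_j(t)}\bigr)_{t\in T},\qquad 1\leq i\leq d,\quad 1\leq j\leq\delta s.
\]
For $U\subset T$, the group $H_U$ is the projection of $H_T$.

If $|T|\leq\delta$, then the vectors $(v_j(t))_{t\in T}$ span $\bF_p^T$. So the generators of $H_T$ span the Frattini quotient $(G/\Phi(G))\ot\bF_p^T$ of $G^T$. Therefore
\begin{equation}
\label{eq onto}
H_T=G^T\qquad\text{whenever } |T|\leq\delta.
\end{equation}
For any $T$, the $k$th quotient of the lower central series of $H_T$ is generated by $(d\delta s)^k$ elements of order dividing $e$, and is trivial for $k>c$. Hence $|H_T|\leq p^\ell$.

\emph{Step 2.} Start with $T=\bF$. If $H_T$ contains a non-trivial element of weight less than $\delta+\Delta$, delete from $T$ the coordinates at which this element is non-trivial, and repeat. Each deletion strictly decreases the order of $H_T$, so there are at most $\ell$ deletions. We arrive at a set $T$ with
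\[
|T|\geq p^s-\ell(\delta+\Delta)
\]
such that every non-trivial element of $H_T$ has weight at least $\delta+\Delta$.

\emph{Step 3.} For $t\in T$, let $\omega_t\in H^3(H_T,\bC^\times)$ be the pullback of $\omega$ along the $t$th projection. By Lemma~\ref{lem cohomology}, these classes lie in an Abelian $p$-group of exponent dividing $e^{3c}$ with at most $\ell^3$ generators. By Lemma~\ref{lem olson}, there is $U\subset T$ such that $|T\setminus U|<\Delta$ and
\begin{equation}
\label{eq zero sum}
\prod_{t\in U}\omega_t=1\quad\text{in } H^3(H_T,\bC^\times).
\end{equation}
By Step 2, every non-trivial element of $H_T$ has at least $\delta$ non-trivial coordinates in $U$. So the projection $H_T\to H_U$ is an isomorphism, and $H=H_U\subset G^U$ satisfies (b). Under this isomorphism, \eqref{eq zero sum} becomes (c). Property (a) follows from \eqref{eq onto}.

\emph{Step 4.} It remains to choose $s$. The set $U$ is non-empty provided that $p^s>(\ell+1)(\delta+\Delta)$. Since $\delta\leq\ell\leq\Delta$, and since $s^{4c}p^{-s/2}$ is bounded, we have
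\[
(\ell+1)(\delta+\Delta)\leq4\ell^4e^{3c}\leq K_0\,(d\delta)^{4c}\,p^{s/2}
\]
for a constant $K_0=K_0(p,a,c)\geq1$. Take the least $s$ with $p^s>K_0^2(d\delta)^{8c}$. Then $n=|U|$ satisfies $1\leq n\leq p^s\leq pK_0^2(d\delta)^{8c}$.
\end{proof}

\begin{corollary}
\label{cor double}
With $G,\omega,\delta$, and $n$ as in Proposition~\ref{prop subgroup}, the category $\Z(\Vect_G^\omega)^{\bt n}$ contains a Lagrangian algebra of distance at least $\delta$.
\end{corollary}
\begin{proof}
This category is $\Z(\Vect_{G^n}^\Omega)$, where $\Omega=\prod_i\pr_i^*\omega$. By (c), Lemma~\ref{lem LH} provides a Lagrangian algebra $L$ associated to $H$. Let $X$ be a simple summand of $L$ of weight less than $\delta$. All elements of the support of $X$ have weight less than $\delta$, and one of them lies in $H$. By (b), the support is $\{1\}$. Thus $X$ is an irreducible representation of $G^n$ that factors through fewer than $\delta$ factors and has a non-zero $H$-invariant vector. By (a), it is trivial.
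\end{proof}

\section{A characterization of nilpotent categories}
\label{sect main}

\subsection{Existence of Lagrangian algebras of large distance}

\begin{theorem}
\label{thm existence}
Let $\B$ be a nilpotent non-degenerate braided fusion category. There is a constant $K$ such that, for every integer $\delta\geq2$, some power $\B^{\bt n}$ with $1\leq n\leq\delta^K$ contains a Lagrangian algebra of distance at least $\delta$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm DGNO}(i), $\B$ is a product of non-degenerate categories $\B_p$ of prime power dimension. Suppose that $L_p\in\B_p^{\bt n_p}$ are Lagrangian algebras of distance at least $\delta$, and let $n=\prod_pn_p$. Then the product of the algebras $L_p^{\bt n/n_p}$ is a Lagrangian algebra of distance at least $\delta$ in $\B^{\bt n}$. So we may assume that $\FPdim(\B)=p^b$ with $b\geq1$.

We claim that there are $m\leq\delta+3$ and a Tannakian subcategory $\E\subset\B^{\bt m}$ such that the regular algebra $A$ of $\E$ has distance at least $\delta$ and $\D=(\B^{\bt m})_A^{\loc}$ is integral. If $\B$ is integral, take $m=1$ and $\E=\Vect$.

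Otherwise, by Section~\ref{sect prelim nil}, the square classes of the numbers $\FPdim(X)^2$ define a faithful $\bZ/2\bZ$-grading of $\B$, and $p=2$. The centralizer of its trivial component has dimension $2$. It is generated by an invertible object $z$ of order $2$ whose squared braiding with a simple object $X$ is $1$ if $\FPdim(X)\in\bZ$ and $-1$ if $\FPdim(X)\in\sqrt2\,\bZ$. The self-braiding of $z$ is a fourth root of unity. Let $m$ be the least multiple of $4$ with $m\geq\delta$. Then $z^{\bt m}$ generates a Tannakian subcategory $\E$, and $A=\be\oplus z^{\bt m}$ has distance $m$. The simple objects of $\E'$ have an even number of factors of irrational dimension, so $\E'$ is integral. The dimension of each simple object of $\D$ is the square root of an integer, and each such object is a summand of the image of an object of $\E'$. A sum of square roots of positive integers is rational only if every term is. Hence $\D$ is integral, which proves the claim.

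By Theorem~\ref{thm DGNO}(ii), we have $\D^{\bt8}\cong\Z(\Vect_G^\omega)$ for a $p$-group $G$. This group may depend on $\delta$, so we need to bound its class, exponent, and number of generators.

The category $\Rep(G)$ is obtained from $\B$ by taking Deligne products, subcategories, and a surjective image. So the class of $G$ is at most the class $c$ of $\B$. Next, let $N$ be the order of the twist of $\B$, which is finite by Vafa's theorem. By the balancing identity, the $N$th power of every squared braiding in $\B$ is the identity. This property passes to $\E'$, to its braided surjective image $\D$, and to $\D^{\bt8}$. In $\Z(\Vect_G^\omega)$, the squared braiding of $V\in\Rep(G)$ with an object $X=\bigoplus_gX_g$ acts on $V\ot X_g$ through the action of $g$ on $V$. Hence $g^N=1$ for all $g\in G$. Finally, $|G|=\FPdim(\D)^4\leq p^{4bm}$, so $G$ is generated by $d=4bm$ elements.

By Corollary~\ref{cor double}, there is a Lagrangian algebra in $(\D^{\bt8})^{\bt k}$ of distance at least $\delta$, where $k\leq K_1(4bm\delta)^{8c}$ and $K_1$ depends only on $\B$. Its distance does not decrease when we view it as an algebra in a product of $8k$ copies of $\D$. Lemma~\ref{lem concatenation} turns it into a Lagrangian algebra of distance at least $\delta$ in $\B^{\bt8mk}$. The number $8mk$ is bounded by a polynomial in $\delta$, hence by a fixed power of $\delta$.
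\end{proof}

\subsection{The dichotomy}

\begin{theorem}
\label{thm main}
For a non-degenerate braided fusion category $\B$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $\B$ is nilpotent.
\item[(2)] There is a constant $K$ such that, for every integer $\delta\geq2$, some power $\B^{\bt n}$ with $1\leq n\leq\delta^K$ contains a Lagrangian algebra of distance at least $\delta$.
\item[(3)] For some non-degenerate categories $\B_2,\dots,\B_n$, the product $\B\bt\B_2\bt\cdots\bt\B_n$ contains a Lagrangian algebra of distance at least $3$.
\item[(4)] For every $\delta$, there are $n$ and a connected \'etale algebra $A\in\B^{\bt n}$ such that $(\B^{\bt n})_A^{\loc}\cong\B$ and $\ldist(A)\geq\delta$.
\item[(5)] $\B$ is equivalent to the localization of a Deligne product of braided fusion categories at a connected \'etale algebra $A$ with $\ldist(A)\geq2$.
\end{enumerate}
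\end{theorem}
\begin{proof}
All conditions hold for $\Vect$, so assume $\B\neq\Vect$. The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm existence}. The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are clear, and (5)$\Rightarrow$(1) is Theorem~\ref{thm logical}.

(3)$\Rightarrow$(1). Let $L$ be a Lagrangian algebra of distance at least $3$. Then $L\cap\B=\be$, so $\cS_1(L)=\B$ by Lemma~\ref{lem two factors}. This category is nilpotent by Theorem~\ref{thm nilpotent support}.

(2)$\Rightarrow$(4). Let $\delta\geq2$ and let $L\in\B\bt\B^{\bt n}$ be a Lagrangian algebra of distance at least $\delta+1$. Lemma~\ref{lem two factors} gives an algebra $A\in\B^{\bt n}$ and an equivalence $\phi:\B^{\rev}\to(\B^{\bt n})_A^{\loc}$. For simple $X\not\cong\be$, the object $X^*\bt\phi(X)$ is contained in $L$, so all simple summands of $\phi(X)$ have weight at least $\delta$. Thus $\ldist(A)\geq\delta$.

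Reversing the braiding, we may also regard $A$ as an algebra $R\in(\B^{\rev})^{\bt n}$ whose localization is $\B$. Concatenating $A$ and $R$ as in Lemma~\ref{lem concatenation}, we get an algebra in $\B^{\bt n^2}$ with localization $\B$ and logical distance at least $\delta$.
\end{proof}

\begin{example}
The conditions of Theorem~\ref{thm main} hold for the Ising categories and for all twisted doubles of $p$-groups, including the reductive categories of dimension $p^6$ classified in \cite[Proposition 7.6]{GrN}. They fail for $\Z(\Vect_G^\omega)$ whenever $G$ is not nilpotent. They also fail whenever $\FPdim(\B)\notin\bZ$.
\end{example}

The mantle $\Mantle(\B)$ is the localization of $\B$ at the intersection of its maximal Tannakian subcategories \cite{GrN}.

\begin{corollary}
\label{cor mantle}
A non-degenerate braided fusion category $\B$ is weakly group-theoretical if and only if some power of $\Mantle(\B)$ contains a Lagrangian algebra of distance at least $3$.
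\end{corollary}
\begin{proof}
Since $\B$ is a gauging of its mantle, one of these categories is weakly group-theoretical if and only if the other is \cite[Proposition 4.1]{ENO2}. By \cite[Proposition 4.11 and Corollary 4.15]{GrN}, the mantle is weakly group-theoretical if and only if it is nilpotent. Now apply Theorem~\ref{thm main}.
\end{proof}

\subsection{Holomorphic extensions of tensor powers of a vertex operator algebra}

Let $V$ be a strongly rational vertex operator algebra that is not holomorphic. Assume that $V$ is \emph{positive}, i.e., that all simple $V$-modules other than $V$ have positive conformal weight. Let $h_{\min}$ and $h_{\max}$ be the least and the greatest of these weights.

The category $\Rep(V)$ is modular \cite{Hu} and its dimensions are positive \cite{DJX}. Consequently, connected \'etale algebras in $\Rep(V^{\ot n})\cong\Rep(V)^{\bt n}$ have trivial twist \cite{Sc}. By \cite{HKL,CKM}, holomorphic conformal extensions $W\supset V^{\ot n}$ correspond to Lagrangian algebras in this category. Define the \emph{gap} of $W$ to be the least conformal weight in which $W$ differs from $V^{\ot n}$.

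\begin{corollary}
\label{cor voa}
\begin{enumerate}
\item[(i)] If $\Rep(V)$ is nilpotent, then there is $\varepsilon>0$ such that, for infinitely many $n$, the algebra $V^{\ot n}$ has a holomorphic conformal extension with gap at least $h_{\min}\,n^\varepsilon$.
\item[(ii)] If $\Rep(V)$ is not nilpotent, then every holomorphic conformal extension of every $V^{\ot n}$ has gap at most $2h_{\max}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Conformal weights add under tensor products. So the gap of the extension corresponding to a Lagrangian algebra $L$ lies between $h_{\min}\dist(L)$ and $h_{\max}\dist(L)$. Both statements now follow from Theorem~\ref{thm main}, with $\varepsilon=1/K$. Infinitely many $n$ occur in (i) because $\dist(L)\leq n$.
\end{proof}

\begin{remark}
\label{rem linear}
We have not tried to optimize $\varepsilon$, and we do not know whether the distance can grow linearly in $n$ for every nilpotent $\B$. For the Ising category of central charge $1/2$, a positive answer would produce, by \cite{LY}, binary codes with all weights divisible by $8$ whose dual distance is linear in the length.
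\end{remark}

\end{document}
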